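# A short proof of the sharp Weyl product theorem on modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Toft and Wahlberg gave sufficient conditions for the $N$-fold Weyl product to be bounded on weighted modulation spaces, and proved them necessary for $N=2$. We give a short proof of both results. Sufficiency follows from the arithmetic–geometric mean inequality, Cauchy–Schwarz and Fubini. Necessity follows from four counting examples built from positive Gaussians. In a supplement we use the same method to find the exact range of exponents for every $N$.

## 1. Results and previous work

Let $E=\mathbb R^{2d}$, with Lebesgue measure divided by $(2\pi)^d$ and with the symplectic form $\sigma((x,\xi),(y,\eta))=y\cdot\xi-x\cdot\eta$. Let $\mathcal S$ denote the Gelfand–Shilov space $\mathcal S_{1/2}(E)$. The Weyl product on $\mathcal S$ is defined by $\operatorname{Op}^w(a\#b)=\operatorname{Op}^w(a)\operatorname{Op}^w(b)$.

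A *weight* is a positive measurable function on $E^2$ satisfying $\omega(U+V)\le Ce^{C|V|}\omega(U)$ for some $C$, where $|(X,Y)|=|X|+|Y|$. These are the moderate weights used in [CTW]. The modulation space $\mathcal M^{p,q}_{(\omega)}$ consists of those $a\in\mathcal S'$ for which

$$
\mathcal Va(X,Y)=\int a(Z)\,e^{-|Z-X|^2}e^{2i\sigma(Y,Z)}\,dZ
$$

has finite norm $\big\|\,\|\omega\mathcal Va\|_{L^p(dX)}\big\|_{L^q(dY)}$.

Fix $N\ge2$, exponents $p_j,q_j\in[1,\infty]$ and weights $\omega_j$ for $0\le j\le N$. Indices are read modulo $n=N+1$. Put

$$
\alpha_j=\frac1{p_j},\qquad \beta_j=\frac1{q_j'},\qquad |\alpha|=\sum_{j=0}^N\alpha_j,\qquad \mathsf R(\alpha)=\frac{|\alpha|-1}{N-1},
$$

$$
\Omega(X_0,\dots,X_N)=\omega_0(X_N+X_0,X_N-X_0)\prod_{j=1}^N\omega_j(X_j+X_{j-1},X_j-X_{j-1}).
$$

We study the estimate

$$
\|a_1\#\cdots\#a_N\|_{\mathcal M^{p_0',q_0'}_{(1/\omega_0)}}\lesssim\prod_{j=1}^N\|a_j\|_{\mathcal M^{p_j,q_j}_{(\omega_j)}}. \tag{1}
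$$

**Theorem 1.** *Suppose that $\inf\Omega>0$ and*

$$
\max(\mathsf R(\beta),0)\le\min_j\big(\alpha_j,\beta_j,\mathsf R(\alpha)\big). \tag{2}
$$

*Then the Weyl product on $\mathcal S^N$ extends uniquely to an associative $N$-linear map on $\prod_{j=1}^N\mathcal M^{p_j,q_j}_{(\omega_j)}$ satisfying (1).*

**Theorem 2.** *Let $N=2$ and $\sup\Omega<\infty$. If (1) holds on $\mathcal S^2$, then (2) holds.*

As in [CTW], *associative* means that all consecutive subproducts are well-defined distributions and that brackets may be inserted freely.

*Uniqueness* requires a mode of convergence, because $\mathcal S$ is not norm dense when an exponent is infinite. Say that $a^\nu\to a$ *dominatedly* if $\mathcal Va^\nu\to\mathcal Va$ pointwise and $\sup_\nu|\mathcal Va^\nu|$ has finite weighted mixed norm. We prove that our extension preserves dominated convergence. We also prove that it is the only extension that takes dominated convergence in each separate variable to weak convergence in $\mathcal S'$.

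This includes uniqueness in the sense of [CTW], which uses norm limits when $p,q<\infty$, and narrow limits and duality otherwise. Narrow convergence means convergence in $\mathcal S'$ together with bounds $\|(\omega\mathcal Va^\nu)(\cdot,Y)\|_p\le g_\nu(Y)$, where $g_\nu\to g$ in $L^q$ and almost everywhere. Dominated convergence implies narrow convergence, weak convergence against $\mathcal M^{p',q'}_{(1/\omega)}$, and norm convergence when $p,q<\infty$. Conversely, a narrowly convergent sequence with $p=\infty$ is dominated along any subsequence with $\sum\|g_\nu-g\|_q<\infty$, so our extension respects these limits too.

### Previous work

Theorem 1 is the main theorem of Cordero, Toft and Wahlberg [CTW, Theorems 0.1 and 0.1′], which improved on [HTW]. Theorem 2 is proved in [CTW, Theorem 3.1] for a family of polynomially moderate weights with $\Omega\equiv1$.

Their proof of Theorem 1 uses multilinear complex interpolation, followed by two reductions of the conditions on the exponents. Uniqueness takes a completeness theorem, two convergence lemmas and three cases. Associativity uses intermediate weights and spaces. Their proof of Theorem 2 uses the lifting theorem of [GT], a result of [HTW], two explicit Gaussian computations, and a counterexample that relies on mapping theorems for pseudodifferential operators.

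I know of no simpler proof in the later literature. Chen, Toft and Wahlberg [ChTW] use Gabor frames to treat quasi-Banach exponents, but their sufficient conditions do not recover (2). For odd $N$, Toft [T2] adds the endpoint $M^p\#M^{p'}\#\cdots\#M^p\subset M^p$ to the interpolation argument.

### What is new

Sections 2–5 prove Theorems 1 and 2 without any of the tools just listed.

* The exponent condition is handled by one explicit convex combination.
* One majorant gives existence, associativity and uniqueness for all exponents at once.
* Necessity follows from positivity. The weights are absorbed into the test symbols, so exponential weights are covered as well.

The outside inputs are the Hölder and Young inequalities and the converse Hölder inequality for mixed norms [BP], and the basic properties of the short-time Fourier transform stated in Section 3.

Condition (2) is not sharp for $N\ge3$, as [CTW] observes. The following theorem gives the exact range and is new to my knowledge. It is proved in Section 6 and is not needed for Theorems 1 and 2.

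**Theorem 3.** *Consider the conditions*

$$
|\alpha|\ge\max(1,|\beta|),\qquad \sum_{k\le j\le l}\beta_j\le1+\sum_{k<j<l}\alpha_j\quad\text{whenever }1\le l-k\le N. \tag{3}
$$

*If $\inf\Omega>0$, then (3) implies the conclusion of Theorem 1. If $\sup\Omega<\infty$ and (1) holds on $\mathcal S^N$, then (3) holds.*

## 2. The kernel inequality

For functions on $E^2$, which we call kernels, write

$$
(F\circ G)(X,Z)=\int F(X,Y)G(Y,Z)\,dY,\qquad
\|F\|_{p,q}=\big\|\,\|F(X,X+Y)\|_{L^p(dX)}\big\|_{L^q(dY)}.
$$

This norm is unchanged when the two arguments of $F$ are interchanged.

Call $(\alpha,\beta)\in[0,1]^n\times[0,1]^n$ **good** if

$$
\int_{E^n}\prod_{j=0}^N u_j(X_{j-1},X_j)^{\alpha_j}\,v_j(X_j-X_{j-1})^{1-\beta_j}\,dX_0\cdots dX_N\le1 \tag{4}
$$

for all $u_j,v_j\ge0$ such that $\int v_j\le1$ and $\int u_j(X,X+Y)\,dX\le1$ for every $Y$. Here $0^0=1$. Call $(\alpha,\beta)$ **admissible** if there is a good $(\tilde\alpha,\tilde\beta)$ with $\tilde\alpha\le\alpha$ and $\tilde\beta\ge\beta$ coordinatewise.

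**Lemma 4.** *Condition (2) implies that $(\alpha,\beta)$ is admissible.*

*Proof.* Let $e_0,\dots,e_N$ be the unit vectors and $\mathbf 1$ their sum. We make three observations.

(i) *The good set is convex.* Apply $f^\theta g^{1-\theta}\le\theta f+(1-\theta)g$ to the integrands in (4).

(ii) *Each $(e_k,e_l)$ is good.* The integrand is $u_k\prod_{j\ne l}v_j$. Use $X_{k-1}$ and the differences $X_j-X_{j-1}$, $j\ne l$, as variables, and integrate first in $X_{k-1}$. By (i), every pair of probability vectors is therefore good.

(iii) *The point $\frac12(\mathbf 1,\mathbf 1)$ is good.* The kernels $(u_jv_j)^{1/2}$ have $L^2$ norm at most $1$. Cauchy–Schwarz gives $\|F\circ G\|_2\le\|F\|_2\|G\|_2$, and one more application gives (4).

Put $\rho=\max(\mathsf R(\beta),0)$. By (2), the vectors $\alpha-\rho\mathbf 1$ and $\beta-\rho\mathbf 1$ are nonnegative, and

$$
|\beta-\rho\mathbf 1|\le1-2\rho\le|\alpha-\rho\mathbf 1|.
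$$

So there are probability vectors $\lambda,\mu$ with $(1-2\rho)\lambda\le\alpha-\rho\mathbf 1$ and $(1-2\rho)\mu\ge\beta-\rho\mathbf 1$. The required good point is

$$
(\tilde\alpha,\tilde\beta)=2\rho\cdot\tfrac12(\mathbf 1,\mathbf 1)+(1-2\rho)(\lambda,\mu).\qquad\square
$$

**Lemma 5.** *If $(\alpha,\beta)$ is good and $F_j\ge0$, then*

$$
\|F_1\circ\cdots\circ F_N\|_{p_0',q_0'}\le\prod_{j=1}^N\|F_j\|_{p_j,q_j}.
$$

*Proof.* Given $F\ge0$ with $\|F\|_{p,q}\le1$, put

$$
g(Y)=\|F(X,X+Y)\|_{L^p(dX)},\qquad u(X,X+Y)=\Big(\frac{F(X,X+Y)}{g(Y)}\Big)^p,\qquad v=g^q.
$$

Take $u=0$ where $g\in\{0,\infty\}$ or if $p=\infty$, and take $v=0$ if $q=\infty$. Then $u,v$ are allowed in (4), and $F\le u^{1/p}v^{1/q}$ almost everywhere. Hence (4) gives $\int\prod_{j=0}^NF_j(X_{j-1},X_j)\le1$ whenever all $\|F_j\|_{p_j,q_j}\le1$. Take the supremum over $F_0$. $\square$

The endpoints (ii) and (iii) are those of [HTW, CTW]. The use of pointwise factorization in place of interpolation is the classical idea behind Calderón's product of lattices [C].

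## 3. Symbols as kernels

We use the Gabor kernel of an operator, following Gröchenig [G2]. For $X=(x,\xi)$ let

$$
\phi_X(t)=\pi^{-d/4}e^{it\cdot\xi}e^{-|t-x|^2/2},\qquad \Gamma(X,Y)=(\phi_Y,\phi_X).
$$

Then $|\Gamma(X,Y)|=e^{-|X-Y|^2/4}$. Let $P_{X,Y}$ be the Weyl symbol of the operator $f\mapsto(f,\phi_Y)\phi_X$. Up to a unimodular factor independent of $Z$, it equals $2^de^{i\sigma(X-Y,Z)}e^{-|Z-(X+Y)/2|^2}$. Define

$$
K_a(X,Y)=(\operatorname{Op}^w(a)\phi_Y,\phi_X)=\int a\,\overline{P_{X,Y}}.
$$

Thus $|K_a(X,Y)|=2^d\,|\mathcal Va(\frac{X+Y}2,\frac{Y-X}2)|$. With $w_j(X,Y)=\omega_j(\frac{X+Y}2,\frac{Y-X}2)$, we get

$$
\|a\|_{\mathcal M^{p,q}_{(\omega_j)}}\asymp\|w_jK_a\|_{p,q},\qquad
w_0(X_0,X_N)\prod_{j=1}^Nw_j(X_{j-1},X_j)=\Omega(\tfrac12X_0,\dots,\tfrac12X_N).
$$

Call a kernel *tame* if it is $O(e^{C|U|})$ for some $C$. In this notation, the standard facts about the short-time Fourier transform read as follows; see [G1, Chapters 3, 11, 12] and, for Gelfand–Shilov spaces, [GZ, T1].

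* **Growth.** $K_a$ is tame if $a$ belongs to a modulation space, and has Gaussian decay if $a\in\mathcal S$.
* **Inversion.** For tame $F$, the integral $SF=\iint F(X,Y)P_{X,Y}\,dX\,dY$ converges weakly in $\mathcal S'$. It belongs to $\mathcal S$ if $F$ has compact support. If $K_a$ is tame, then $SK_a=a$.
* **Resolution of the identity.** We have $(f,g)=\int(f,\phi_X)(\phi_X,g)\,dX$ on $L^2$. Hence $\Gamma\circ\Gamma=\Gamma$, and $K_{a\#b}=K_a\circ K_b$ for $a,b\in\mathcal S$.

The kernel of $P_{X',Y'}$ is $\Gamma(X,X')\Gamma(Y',Y)$. So, for tame $F$ and $K_a$,

$$
K_{SF}=\Gamma\circ F\circ\Gamma,\qquad \Gamma\circ K_a=K_a=K_a\circ\Gamma. \tag{5}
$$

## 4. Proof of Theorem 1

We assume only that $\inf\Omega>0$ and that $(\alpha,\beta)$ is admissible. This suffices by Lemma 4. Let $\tilde p_j\ge p_j$ and $\tilde q_j\ge q_j$ be the exponents of a corresponding good point.

**The majorant.** Choose $c>1$ so that each $w\in\{w_j,1/w_j\}$ satisfies $w(U+V)\lesssim e^{(c-1)|V|}w(U)$. Put $F^*=|F|*e^{-c|\cdot|}$, with convolution on $E^2$. Then

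$$
F^*(U+V)\le e^{c|V|}F^*(U), \tag{6}
$$

$$
|K_{SF}|\lesssim F^*\quad\text{and}\quad |K_a|\lesssim K_a^*\qquad(F,\ K_a\text{ tame}), \tag{7}
$$

$$
\|wF^*\|_{r,s}\lesssim\|wF\|_{p,q}\qquad(r\ge p,\ s\ge q). \tag{8}
$$

Indeed, (6) is the triangle inequality, and (7) follows from (5) and the decay of $\Gamma$. For (8), note that $wF^*\lesssim|wF|*e^{-|\cdot|}$ and apply Young's inequality.

Let $F_1,\dots,F_N$ be kernels with $0<\|w_jF_j\|_{p_j,q_j}<\infty$. For $1\le k\le l\le N$ put

$$
H_{kl}=F_k^*\circ\cdots\circ F_l^*,\qquad H=H_{1N}.
$$

Each $H_{kl}$ inherits property (6) from its first and last factors. In particular $H\lesssim H^*$. Since $\inf\Omega>0$, we also have $H/w_0\lesssim(w_1F_1^*)\circ\cdots\circ(w_NF_N^*)$. Using (8), then Lemma 5, then (8) again, we obtain

$$
\|H/w_0\|_{p_0',q_0'}\lesssim\|H/w_0\|_{\tilde p_0',\tilde q_0'}
\lesssim\prod_{j=1}^N\|w_jF_j^*\|_{\tilde p_j,\tilde q_j}
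\lesssim\prod_{j=1}^N\|w_jF_j\|_{p_j,q_j}. \tag{9}
$$

So $H$ is finite somewhere. The $F_j^*$ are strictly positive, so by Tonelli's theorem every $H_{kl}$ is finite somewhere. By (6), *every $H_{kl}$ is tame*.

**Existence and associativity.** Whenever the kernels $K_{b_i}$ and $|K_{b_1}|\circ\cdots\circ|K_{b_r}|$ are tame, define

$$
b_1\#\cdots\#b_r=S(K_{b_1}\circ\cdots\circ K_{b_r}).
$$

This definition involves no exponents or weights, and it agrees with the Weyl product on $\mathcal S$. By (5) and Fubini's theorem,

$$
K_{b_1\#\cdots\#b_r}=K_{b_1}\circ\cdots\circ K_{b_r}. \tag{10}
$$

Given $a_j\in\mathcal M^{p_j,q_j}_{(\omega_j)}$, take $F_j=K_{a_j}$. (Here and below, replace a vanishing $F_j$ by a Gaussian; estimate (1) is trivial in that case.) By (7),

$$
|K_{a_k}|\circ\cdots\circ|K_{a_l}|\lesssim H_{kl}.
$$

Thus all consecutive subproducts, and all bracketings of them, are defined. By (10) and Fubini's theorem the bracketings agree. Estimate (1) follows from (9) and (10).

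**Continuity and uniqueness.** Suppose that $a_j^\nu\to a_j$ dominatedly for each $j$, and take $F_j=\sup_\nu|K_{a_j^\nu}|$. Then $|K_{a_j^\nu}|\lesssim F_j^*$ uniformly in $\nu$. By Lebesgue's theorem in (10), the kernels of the products converge pointwise. They are dominated by a multiple of $H$, so by (9) the products converge dominatedly.

Finally, let $a\in\mathcal M^{p_j,q_j}_{(\omega_j)}$. The symbols $a^\nu=S(1_{\{|U|\le\nu\}}K_a)$ belong to $\mathcal S$. By (5) and (7), their kernels converge pointwise to $K_a$ and are dominated by a multiple of $K_a^*$. By (8), $a^\nu\to a$ dominatedly. Passing to the limit in one variable at a time shows that any extension with the stated continuity is determined by its values on $\mathcal S^N$. $\square$

## 5. Proof of Theorem 2

Assume (1) on $\mathcal S^N$ and $\sup\Omega<\infty$. For the moment $N$ is arbitrary. Fix a unit vector $z=(x,0)\in E$. The functions $\phi_{mz}$, $m\in\mathbb Z$, are positive, so all their inner products are positive.

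For a finite set $T\subset\mathbb Z^n$, consider the projections

$$
D_0=\{(m_0,m_N):m\in T\},\qquad D_j=\{(m_{j-1},m_j):m\in T\}\quad(1\le j\le N),
$$

and the symbols

$$
a_j=\sum_{(k,l)\in D_j}\frac{P_{kz,lz}}{w_j(kz,lz)}\in\mathcal S\qquad(0\le j\le N).
$$

**Upper bound.** The Gaussian decay of $\Gamma$ absorbs the variation of the weight, so

$$
|w_jK_{a_j}|(X,X+Y)\lesssim\sum_{k,r}1_{D_j}(k,k+r)\,e^{-|X-kz|}e^{-|Y-rz|}.
$$

Since $\sum_ke^{-|X-kz|}$ is bounded, Hölder's inequality gives $\|\sum_kc_ke^{-|\cdot-kz|}\|_{L^p}\lesssim\|c\|_{\ell^p}$. Use the triangle inequality in $r$, and apply this bound first in $X$ and then in $Y$. We get

$$
\|w_jK_{a_j}\|_{p_j,q_j}\lesssim[D_j]:=\big\|\,\|1_{D_j}(k,k+r)\|_{\ell^{p_j}_k}\big\|_{\ell^{q_j}_r}.
$$

**Lower bound.** Let $b=a_1\#\cdots\#a_N$. By inversion,

$$
\iint K_b\overline{K_{a_0}}=\int b\,\overline{a_0}
=\sum_{(k,l)\in D_0}\frac{(\operatorname{Op}^w(a_1)\cdots\operatorname{Op}^w(a_N)\phi_{lz},\phi_{kz})}{w_0(kz,lz)}.
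$$

Expand each operator as a sum of rank-one operators. Every resulting term is positive. Each $m\in T$ contributes its own term, in which all the inner products are $(\phi_{m_jz},\phi_{m_jz})=1$. That term is at least $1/\sup\Omega$. Hölder's inequality, (1) and the upper bound now give, uniformly in $T$,

$$
|T|\lesssim\prod_{j=0}^N[D_j]. \tag{11}
$$

**Four examples.** Let $I=\{1,\dots,L\}$. Directly from the definition:

* $[D_j]=1$ if $D_j$ is a point;
* $[D_j]=L^{\alpha_j}$ if $D_j$ is the diagonal of $I^2$;
* $[D_j]=L^{1-\beta_j}$ if $D_j$ is $I\times\{0\}$ or $\{0\}\times I$;
* $[D_j]\le2L^{1+\alpha_j-\beta_j}$ if $D_j=I^2$.

Now take $N=2$ and let $L\to\infty$ in (11).

| $T$ | Comparison of powers of $L$ | Equivalent form |
|---|---|---|
| diagonal of $I^3$ | $1\le\sum\alpha_j$ | $0\le\mathsf R(\alpha)$ |
| $I^3$ | $3\le3+\sum\alpha_j-\sum\beta_j$ | $\mathsf R(\beta)\le\mathsf R(\alpha)$ |
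| $I\times I\times\{0\}$ | $2\le3+\alpha_1-\sum\beta_j$ | $\mathsf R(\beta)\le\alpha_1$ |
| $I\times\{0\}\times\{0\}$ | $1\le2-\beta_0-\beta_1$ | $\mathsf R(\beta)\le\beta_2$ |

These examples and their cyclic permutations give exactly (2). $\square$

This completes the proof of the Cordero–Toft–Wahlberg theorem.

## 6. Supplement: proof of Theorem 3

### Necessity

Apply (11). The diagonal of $I^n$ gives $|\alpha|\ge1$, and $I^n$ gives $|\alpha|\ge|\beta|$. For $1\le l-k\le N$, let $T$ consist of those $m$ with $m_k,\dots,m_{l-1}\in I$ and all other coordinates zero. This gives

$$
l-k\le(1-\beta_k)+(1-\beta_l)+\sum_{k<j<l}(1+\alpha_j-\beta_j),
$$

which is the remaining condition in (3).

### Sufficiency

By Section 4, it suffices to show that (3) implies admissibility. If $|\beta|\le1$, then (2) holds, so assume $|\beta|>1$.

Regard the index $j$ as the edge joining $X_{j-1}$ to $X_j$ in a cycle. There are two further families of good points.

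(iv) *The point $\frac12(1_A,1_A)$ is good if $A\subset\mathbb Z_n$ has at least two elements.* Rotate so that $0\in A$, and argue as in (iii). The additional factors are kernels $v_j(Y-X)$. By Minkowski's inequality, composition with such a kernel does not increase the $L^2$ norm.

(v) *The point $(1_A,1_B)$ is good if $A$ and $B$ are nonempty, disjoint, and alternate around the cycle.* Deleting the edges in $B$ leaves paths, each containing exactly one edge of $A$. The integral (4) factors over these paths, and each factor is at most $1$, as in (ii).

Let $\mathcal C$ be the convex hull of the good set and the origin.

**Lemma 6.** *Suppose that $n$-periodic sequences $\hat\beta_j,t_j$ and a number $M$ satisfy*

$$
0\le\hat\beta_j\le t_j\le t_{j-1}+\hat\beta_j\le M.
$$

*Put $\hat\alpha_j=\hat\beta_j+t_{j-1}-t_j$. Then $|\hat\alpha|=|\hat\beta|$ and $(\hat\alpha,\hat\beta)\in M\mathcal C$.*

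*Proof.* The first assertion follows by telescoping. For the second, consider the directed graph on $\mathbb Z_n\times\{0,1\}$ with all arcs $(j-1,\epsilon)\to(j,\epsilon')$. Give these arcs the nonnegative flows

$$
0\to1:\ \hat\beta_j,\qquad 1\to0:\ \hat\alpha_j,\qquad 1\to1:\ t_j-\hat\beta_j,\qquad 0\to0:\ M-t_{j-1}-\hat\beta_j.
$$

Inflow and outflow both equal $t_j$ at $(j,1)$, and both equal $M-t_j$ at $(j,0)$. The flow is therefore a nonnegative combination $\sum c_\gamma\gamma$ of simple directed cycles. To see this, follow positive arcs until a vertex repeats, subtract the largest possible multiple of the cycle found, and iterate.

Each $\gamma$ winds $\kappa_\gamma\in\{1,2\}$ times around $\mathbb Z_n$, and $\sum c_\gamma\kappa_\gamma=M$. Let $A_\gamma$ be the set of steps $j$ at which $\gamma$ uses the arc $1\to0$, and $B_\gamma$ the set at which it uses $0\to1$. Then

$$
(\hat\alpha,\hat\beta)=\sum c_\gamma(1_{A_\gamma},1_{B_\gamma}).
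$$

It remains to check that $(1_{A_\gamma},1_{B_\gamma})/\kappa_\gamma\in\mathcal C$. If $\kappa_\gamma=1$, the two sets are either empty or as in (v). If $\kappa_\gamma=2$, the cycle visits every vertex exactly once, so $A_\gamma=B_\gamma$. Then (iv) applies, or (ii) if this set has at most one element. $\square$

We next find $\tilde\alpha\le\alpha$ with $|\tilde\alpha|=|\beta|$ and $(\tilde\alpha,\beta)\in\mathcal C$. Put

$$
\delta_j=\alpha_j-\beta_j,\qquad s(k,l)=1-\beta_k-\beta_l+\sum_{k<i<l}\delta_i.
$$

By (3), the sum of the $\delta_j$ over a period is nonnegative, and $s(k,l)\ge0$ for $1\le l-k\le N$.

*Case 1: $s(k,k+n)\ge0$ for every $k$.* Adding periods shows that $s(k,l)\ge0$ for all $k<l$. Hence the periodic sequence

$$
t_j=\sup_{k\le j}\Big(\beta_k-\sum_{k<i\le j}\delta_i\Big)
$$

satisfies $t_{j-1}+\beta_j\le1$. It also satisfies $t_j=\max(\beta_j,t_{j-1}-\delta_j)$, so

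$$
\tilde\alpha_j:=\beta_j+t_{j-1}-t_j=\min(t_{j-1},\alpha_j)\in[0,\alpha_j].
$$

Apply Lemma 6 with $M=1$ and $\hat\beta=\beta$.

*Case 2: after a rotation, $\tau=-s(0,n)>0$.* Put

$$
M=1-\tau,\qquad\hat\beta=\beta-\tau e_0,\qquad t_j=1-\beta_0+\sum_{j<i<n}\delta_i\quad(0\le j\le N).
$$

For $1\le j\le N$ we have

$$
t_j-\hat\beta_j=s(j,n)\ge0,\qquad \hat\alpha_j=\alpha_j\ge0,\qquad M-t_{j-1}-\hat\beta_j=s(0,j)\ge0.
$$

For $j=0$ we have

$$
\hat\beta_0=t_0=s(1,n)+\alpha_1\ge0,\qquad \hat\alpha_0=t_N=1-\beta_0\ge0,\qquad t_N+\hat\beta_0=M.
$$

So Lemma 6 applies, and

$$
(\tilde\alpha,\beta):=(\hat\alpha,\hat\beta)+\tau(e_0,e_0)\in\mathcal C.
$$

Here $\tilde\alpha_j=\alpha_j$ for $j\ne0$ and $|\tilde\alpha|=|\beta|\le|\alpha|$, so $\tilde\alpha\le\alpha$.

In both cases $y=(\tilde\alpha,\beta)$ is a nonzero point of $\mathcal C$, so $\theta y$ is good for some $\theta\ge1$. The point $y/|\beta|$ is a pair of probability vectors, so it is good too. Since $|\beta|>1$, the point $y$ lies between these two, and is good by (i). Thus $(\alpha,\beta)$ is admissible. $\square$

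Theorem 3 also contains the second sufficient condition of [CTW, Theorem 2.9], namely $|\alpha|\ge1$ and $\beta_j\le\alpha_j\le\frac12$, since that condition implies (3) at once.
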